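\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Span}[1]{\left\langle #1 \right\rangle}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}{\trianglelefteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NHol}{NHol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
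\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The multiple holomorph of a perfect group]
      {The multiple holomorph of\\ an arbitrary finite perfect group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For a finite perfect group $G \ne 1$ with arbitrary center, we
  determine the regular subgroups that share their holomorph with $G$,
  and the quotient $T(G)$ of the multiple holomorph by the holomorph.
  The groups that arise as $T(G)$ are exactly the finite groups with a
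  central involution.

  We also determine the groups that arise as $T(G)$ when $G$ is a
  finite centerless group, and when $G$ is a finite non-nilpotent group.
\end{abstract}

\maketitle

\section{Introduction}

To what extent is a regular permutation group determined by its
normalizer? Write $S(G)$ for the symmetric group on the underlying set
of a group $G$, and $\rho : G \to S(G)$ for the right regular
representation. The normalizer
$\Hol(G) = N_{S(G)}(\rho(G)) = \Aut(G) \rho(G)$ is the
\emph{holomorph} of $G$, and the question leads to three sets of
subgroups of $S(G)$.

\begin{definition}
  \begin{align*}
    \Jc(G) &= \Set{ N \norm \Hol(G) : \text{$N$ is regular} },\\
    \Ic(G) &= \Set{ N \in \Jc(G) : N_{S(G)}(N) = \Hol(G) },\\
    \Hc(G) &= \Set{ N \in \Ic(G) : N \cong G }.
  \end{align*}
\end{definition}

The group $\NHol(G) = N_{S(G)}(\Hol(G))$ is the \emph{multiple
holomorph} of $G$. By a result of G.A.~Miller~\cite{Miller},
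conjugation gives a regular action of
\begin{equation*}
  T(G) = \NHol(G) / \Hol(G)
\end{equation*}
on $\Hc(G)$. This group was computed by W.H.~Mills~\cite{Mills} for
finitely generated abelian groups, and by T.~Kohl~\cite{Kohl} for
dihedral and generalized quaternion groups.

A.~Caranti and F.~Dalla Volta~\cite{CDV} have determined $\Jc(G)$ for
$G$ finite and perfect. When $Z(G) = 1$, they have proved that
$\Hc(G) = \Jc(G)$ and that $T(G)$ is an elementary abelian $2$-group.
When $Z(G) \ne 1$, they have shown that the three sets may differ, and
have left open the description of $T(G)$, in particular whether it is
still elementary abelian. R.D.~Blyth and F.~Fumagalli~\cite{BF} have
taken up the case of \emph{semisimple} groups, that is, central
products of quasisimple groups; we return to their work below.
C.~Tsang~\cite{Tsang} has shown that $T(G)$ has exponent at most $2$
for every centerless perfect group. She has conjectured that the same
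holds for all finite centerless groups, and for all finite
non-solvable groups without solvable direct
factors~\cite[Conjectures~1.1 and~1.2]{Tsang}.

In the opposite direction, Caranti~\cite{Car} has found $p$-groups for
which $T(G)$ is not a $2$-group, and Caranti and Tsang~\cite{CT} have
shown that every finite group \emph{embeds} in $T(G)$ for some
$p$-group $G$ of class two. A.~Entin and Tsang~\cite{ET} have proved
that every finite group has the form $N_{S_{n}}(H)/H$, if $H$ is
allowed to be an arbitrary permutation group.

In this paper we settle the case of finite perfect groups, with no
assumption on the center. Such a group $G \ne 1$ is in a unique way a
central product of, say, $m$ indecomposable perfect groups. We attach
to it a group $W = W(G)$ of signed permutations of these factors,
which is read off from the way their centers are amalgamated. We
describe $\Ic(G)$ and $\Hc(G)$ in terms of $W$, and we obtain
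(Theorem~\ref{thm:structure})
\begin{equation*}
  T(G) \cong N_{W}(W \cap S_{m}) / (W \cap S_{m}).
\end{equation*}
The only restriction on $W$ is that it contains $-1$
(Theorem~\ref{thm:allW}). Moreover, \emph{a finite group is isomorphic
to $T(G)$ for some finite perfect group $G \ne 1$ if and only if it
has a central involution}, and then $G$ can be taken to be semisimple
(Theorem~\ref{thm:perfect}).

The central involution is the class $z \in T(G)$ of the inversion map.
This element controls $T(G)$ well beyond perfect groups: we show that
$[T(G), z]$ is abelian for every group $G$ (Theorem~\ref{thm:inv}).
In contrast with~\cite{CT, ET}, it follows that $T(G)$ has a
non-trivial abelian normal subgroup whenever $G$ is non-abelian. We
then prove that \emph{a finite group $T$ is isomorphic to $T(G)$ for
some finite non-nilpotent group $G$ if and only if it has an
involution $z$ such that $[T, z]$ is abelian and does not contain
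$z$}. For non-trivial finite centerless groups the answer is the same
as for perfect groups (Theorem~\ref{thm:general}). We do not obtain a
classification for nilpotent groups; see Remark~\ref{rem:open}.

The following small instances can be checked by hand.

\begin{example}\label{ex:D8}
  There is a central product $G$ of six copies of the universal
  covering group of $\PSU(6, 2)$ such that $T(G)$ is dihedral of
  order~$8$.
\end{example}

\begin{example}\label{ex:605}
  There is a centerless group $G$ of order $605$ such that $T(G)$ has
  an element of order~$4$.
\end{example}

Thus both conjectures of~\cite{Tsang} fail; $605$ is the least order
left undecided by the computations reported there.
Example~\ref{ex:D8} also contradicts the main theorem of~\cite{BF},
according to which $T(G)$ is elementary abelian for every finite
semisimple group. The proof given there assumes that an isomorphism
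from $G$ to a group obtained by replacing some characteristic factors
with their opposites maps each of these factors to itself, and this
fails in our example. The case of that theorem in which every
component has an automorphism inverting its center is not affected
(Remark~\ref{rem:recover}). The two examples are given in
Subsection~\ref{sub:semisimple} and Section~\ref{sec:inv},
respectively.

The paper is organized as follows. Sections~\ref{sec:regular}
and~\ref{sec:normal} collect what we need on regular subgroups, and
Section~\ref{sec:inv} deals with the inversion map. In
Section~\ref{sec:perfect} we compute $T(G)$ for a finite perfect
group, and in Section~\ref{sec:realization} we construct perfect
groups with prescribed $T(G)$ or $W(G)$. Non-nilpotent groups are
treated in Section~\ref{sec:general}, by means of a family of groups
which is constructed in Section~\ref{sec:blocks}.

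\section{Regular subgroups and group operations}
\label{sec:regular}

\begin{notation}
  Maps act on the right and are written as exponents. We set
  $[x, y] = x^{-1} x^{y}$, whether $y$ is a group element or an
  automorphism. For $y \in G$, we write $\iota(y)$ for
  $x \mapsto y^{-1} x y$ and $\lambda(y)$ for $x \mapsto y x$. The map
  $x \mapsto x^{-1}$ is denoted by $\inv$.
\end{notation}

Let $N \le S(G)$ be regular, and let $\nu_{N}(y)$ be the element of
$N$ that takes $1$ to $y$. Then
\begin{equation*}
  x \circ_{N} y = x^{\nu_{N}(y)}
\end{equation*}
is a group operation on the set $G$ with identity $1$, whose right
regular representation has image $N$. Every group operation with
identity $1$ arises in this way. We will use the following standard
facts.
\begin{itemize}
\item A permutation $\theta$ fixing $1$ satisfies $N^{\theta} = M$ if
  and only if it is an isomorphism
  $(G, \circ_{N}) \to (G, \circ_{M})$.
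\item $N_{S(G)}(N) = \Aut(G, \circ_{N}) N$, and if $N \le \Hol(G)$
  then $\Hol(G) = \Aut(G) N$.
\item The centralizer $N^{*}$ of $N$ in $S(G)$ is regular, it has the
  same normalizer as $N$, and $x \circ_{N^{*}} y = y \circ_{N} x$.
\end{itemize}

Our computations of $T(G)$ rest on the next lemma.

\begin{lemma}\label{lemma:principle}
  Let $\Cc \supseteq \Jc(G)$ be a set of regular subgroups of
  $\Hol(G)$. Let $\Sigma \le S(G)$ be a group that fixes $1$, permutes
  $\Cc$ by conjugation, and contains every isomorphism
  $(G, \circ_{N}) \to (G, \circ_{M})$ for $N, M \in \Cc$. Let $W$ be
  the group induced by $\Sigma$ on $\Cc$, let $W_{N}$ be the
  stabilizer of $N$, and set $W_{0} = W_{\rho(G)}$. Then
  \begin{enumerate}
  \item $\Jc(G) = \Set{N \in \Cc : W_{0} \le W_{N}}$ and
    $\Ic(G) = \Set{N \in \Cc : W_{0} = W_{N}}$;
  \item two elements of $\Cc$ are isomorphic if and only if they lie
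    in the same $W$-orbit;
  \item $\Hc(G)$ is the orbit of $\rho(G)$ under $N_{W}(W_{0})$, and
    $T(G) \cong N_{W}(W_{0}) / W_{0}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The preimage of $W_{N}$ in $\Sigma$ is $\Aut(G, \circ_{N})$, so the
  first two statements follow from the facts above. In particular,
  for $w \in W$ we have $\rho(G)^{w} \in \Ic(G)$ if and only if
  $W_{0}^{w} = W_{0}$, and this gives $\Hc(G)$.

  A permutation $\theta$ fixing $1$ lies in $\NHol(G)$ if and only if
  $\rho(G)^{\theta} \in \Hc(G)$, in which case $\theta \in \Sigma$.
  So the stabilizers of $1$ in $\NHol(G)$ and in $\Hol(G)$ are the
  preimages of $N_{W}(W_{0})$ and of $W_{0}$. As $\Hol(G)$ is
  transitive, their quotient is $T(G)$.
\end{proof}

\section{Normal regular subgroups}
\label{sec:normal}

We recall the description of $\Jc(G)$ of~\cite[Theorem~5.2]{CDV}. The
use of two homomorphisms with commuting images is borrowed from the
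treatment of centerless groups in~\cite{Tsang}. Here $G$ need not be
finite.

Let $N \in \Jc(G)$. For $y \in G$, define
$\alpha_{N}(y), \beta_{N}(y) \in \Aut(G)$ by
\begin{equation*}
  \nu_{N}(y) = \alpha_{N}(y)^{-1} \rho(y),
  \qquad
  \iota(y) = \beta_{N}(y) \alpha_{N}(y).
\end{equation*}
Dropping the subscript, we have
\begin{equation}\label{eq:circ}
  x \circ y = x^{\alpha(y)^{-1}} y.
\end{equation}

\begin{lemma}\label{lemma:alpha}
  The maps $\alpha, \beta : G \to \Aut(G)$ are homomorphisms whose
  images commute elementwise, and $\alpha(y^{a}) = \alpha(y)^{a}$ for
  $y \in G$ and $a \in \Aut(G)$. In particular $\alpha(y)$ commutes
  with $\iota(y)$.
\end{lemma}

\begin{proof}
  Since $a$ normalizes $N$, we have $\nu(y)^{a} = \nu(y^{a})$, whence
  $\alpha(y^{a}) = \alpha(y)^{a}$. From
  $\nu(x \circ y) = \nu(x) \nu(y)$ we get
  $\alpha(x \circ y) = \alpha(y) \alpha(x)$, and replacing $x$ with
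  $x^{\alpha(y)}$ gives $\alpha(x y) = \alpha(x) \alpha(y)$. Now
  $\alpha(x)^{\iota(y)} = \alpha(x^{y}) = \alpha(x)^{\alpha(y)}$, so
  $\beta(y)$ centralizes $\alpha(G)$. Finally
  $\beta(x y) = \iota(x) \beta(y) \alpha(x)^{-1} = \beta(x) \beta(y)$.
\end{proof}

\section{The inversion map}
\label{sec:inv}

In this section $G$ is an arbitrary group. For $N \in \Ic(G)$, let
$\inv_{N}$ be the inversion map of $(G, \circ_{N})$. It centralizes
$\Aut(G, \circ_{N}) = \Aut(G)$, and it conjugates $\nu_{N}(y)$ to
$\nu_{N^{*}}(y)^{-1}$. As $N^{*} \in \Ic(G)$, it follows that
$\inv_{N} \in \NHol(G)$.

Let $z \in T(G)$ be the class of $\inv$; it is trivial only for
abelian $G$. If $\theta \in \NHol(G)$ fixes $1$, then
$\inv^{\theta} = \inv_{N}$ for $N = \rho(G)^{\theta}$. Therefore
$[T(G), z]$ is generated by the classes of the permutations
\begin{equation*}
  \tau_{N} = \inv_{N} \inv, \qquad N \in \Hc(G),
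\end{equation*}
all of which centralize $\Aut(G)$.

By~\eqref{eq:circ} we have
$y^{\tau_{N}} = y^{\alpha_{N}(y)} = y \, q_{N}(y)$, where
$q_{N}(y) = [y, \alpha_{N}(y)]$. Note that $q_{N}(y) \in Z(G)$,
because $\iota(q_{N}(y)) = [\iota(y), \alpha_{N}(y)] = 1$. Thus
$\tau_{N}$ leaves every coset of $Z(G)$ invariant. Since
$\inv_{N} = \inv_{N^{*}}$, we have $q_{N} = q_{N^{*}}$.
Lemma~\ref{lemma:alpha} also yields, for $N, M \in \Hc(G)$,
\begin{equation}\label{eq:alpha-q}
  \alpha_{N}(q_{M}(y)) = [\alpha_{N}(y), \alpha_{M}(y)].
\end{equation}

Set $q = q_{M}(y)$. By~\eqref{eq:alpha-q} we have
$\alpha_{M^{*}}(q) = \alpha_{M^{*}}(q_{M^{*}}(y)) = 1$, so that
$q \circ_{M} y = y \circ_{M^{*}} q = q y$. This says that
$\alpha_{M}(y)$ fixes $q$. Hence $\alpha_{M}(y^{-1})$ takes $y$ to
$y q^{-1}$, and
\begin{equation}\label{eq:even}
  q_{M}(y^{-1}) = q_{M}(y).
\end{equation}

Finally, $\inv_{N}$ conjugates $\rho(y) = \alpha_{N}(y) \nu_{N}(y)$ to
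$\alpha_{N}(y) \rho(y)^{-1} \alpha_{N^{*}}(y)$, and $\inv$ conjugates
$\rho(y)^{-1}$ to $\lambda(y) = \iota(y)^{-1} \rho(y)$. Thus
\begin{equation}\label{eq:tau}
  \rho(y)^{\tau_{N}}
  =
  \alpha_{N}(y) \, \iota(y)^{-1} \rho(y) \, \alpha_{N^{*}}(y).
\end{equation}

\begin{theorem}\label{thm:inv}
  Let $G$ be a group, and $z \in T(G)$ the class of $\inv$.
  \begin{enumerate}
  \item $[T(G), z]$ is abelian.
  \item If the identity is the only automorphism of $G$ that acts
    trivially on $G/Z(G)$, for instance if $G$ is perfect or
    centerless, then $z$ is central in $T(G)$.
  \item If $z \in [T(G), z]$, then $G/Z(G)$ has exponent at most $2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Fix $N, M \in \Hc(G)$ and $y \in G$. Write
  $a, a_{*}, b, b_{*}$ for the values at $y$ of
  $\alpha_{N}, \alpha_{N^{*}}, \alpha_{M}, \alpha_{M^{*}}$.
  By~\eqref{eq:alpha-q}, the commutator $[a, b]$ does not change when
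  $M$ is replaced with $M^{*}$. By symmetry it does not change when
  $N$ is replaced with $N^{*}$, and by~\eqref{eq:even} it does not
  change when $y$ is replaced with $y^{-1}$. Therefore
  $[a, b] = [a_{*}^{-1}, b_{*}^{-1}]$.

  Recall that $\tau_{N}$ and $\tau_{M}$ centralize $\Aut(G)$, and that
  $\iota(y)$ commutes with $a$ and $b$. Thus~\eqref{eq:tau} gives
  $\rho(y)^{\tau_{N}^{-1}} = \iota(y) a^{-1} \rho(y) a_{*}^{-1}$, and
  then
  \begin{equation*}
    \rho(y)^{[\tau_{N}, \tau_{M}]}
    =
    a^{-1} b^{-1} a b \, \rho(y) \, b_{*} a_{*} b_{*}^{-1} a_{*}^{-1}
    =
    [a, b] \, \rho(y) \, [a, b]^{-1}
    \in \rho(G).
  \end{equation*}
  As a regular group has no proper transitive subgroup,
  $[\tau_{N}, \tau_{M}]$ normalizes $\rho(G)$, that is, it lies in
  $\Hol(G)$.

  (2) By~\eqref{eq:tau} we have
  $\rho(y)^{\tau_{N}} = \sigma \rho(y \, q_{N}(y))$, with
  $\sigma = a \, \iota(y)^{-1} a_{*} \in \Aut(G)$. Since $\tau_{N}$
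  acts trivially on $G/Z(G)$, so does $\sigma$. Hence $\sigma = 1$,
  and $\tau_{N} \in \Hol(G)$.

  (3) Here $\inv = \tau \sigma$, where $\tau$ lies in the group
  generated by the $\tau_{N}$, and $\sigma \in \Aut(G)$. Both $\inv$
  and $\tau$ centralize $\iota(G)$, hence so does $\sigma$. Then
  $\sigma$ and $\tau$ act trivially on $G/Z(G)$, and so does $\inv$.
\end{proof}

A central $z$ may still be a square, as we now see.

\begin{proof}[Construction of Example~\ref{ex:605}]
  Let $X$ be the non-abelian group of order $55$, and
  $\deg : X \to \Z/5\Z$ an epimorphism. The group $\Aut(X)$ has order
  $110$ and preserves $\deg$. Let
  \begin{equation*}
    G = \Set{ (x_{1}, x_{2}) \in X \times X : \deg x_{2} = 2 \deg x_{1} }.
  \end{equation*}
  This is a Frobenius group with kernel $\F_{11}^{2}$, and a
  complement is generated by a diagonal matrix with entries
  $\xi, \xi^{2}$, where $\xi$ has order $5$. No other power of this
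  matrix has the same eigenvalues, so the normalizer of the complement
  in $\GL(2, 11)$ is the diagonal group. Therefore
  $\Aut(G) = \Aut(X) \times \Aut(X)$.

  The permutation
  $\theta : (x_{1}, x_{2}) \mapsto (x_{2}, x_{1}^{-1})$ of $G$
  normalizes $\Aut(G)$, and it conjugates $\rho(y)$ to
  $(1, \iota(y_{1})) \, \rho(y^{\theta})$. Thus
  $\theta \in \NHol(G)$, and $\theta^{2} = \inv \notin \Hol(G)$.
\end{proof}

\section{Perfect groups}
\label{sec:perfect}

\subsection{Factors}

Let $P \ne 1$ be a finite perfect group. By Gr\"un's Lemma $P/Z(P)$
is centerless, so its decomposition into directly indecomposable
factors $P_{1}/Z(P), \dots, P_{m}/Z(P)$ is unique up to the
order~\cite[3.3.8]{Rob}. The subgroups $Q_{i} = P_{i}'$ are perfect
and commute with each other~\cite[Lemma~7.3]{CDV}, so that
\begin{equation*}
  P = Q_{1} Q_{2} \cdots Q_{m}
\end{equation*}
is a central product. It is the only decomposition of $P$ as a central
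product of non-trivial perfect subgroups with directly indecomposable
central quotients. We call the $Q_{i}$ the \emph{factors} of $P$.
Unlike the subgroups used in~\cite{CDV}, they need not be
characteristic.

For perfect $G$, the next lemma is part
of~\cite[Theorem~7.5]{CDV}. The more general form will be needed in
Section~\ref{sec:general}.

\begin{lemma}\label{lemma:split}
  Let $G$ be a finite group such that $P = G'$ is perfect and
  non-trivial, with factors $Q_{1}, \dots, Q_{m}$, and $Z(P) = Z(G)$.
  Let $N \in \Jc(G)$. Then there is $I \subseteq \Set{1, \dots, m}$
  such that, for all $y \in G$, the automorphism $\alpha_{N}(y)$
  agrees with $\iota(y)$ on $Q_{i}$ for $i \in I$, and is the identity
  on $Q_{i}$ for $i \notin I$.
\end{lemma}

\begin{proof}
  For $x, y \in P$ we have
  $\alpha([x, y]) = [\alpha(x), \iota(y)] \in \iota(P)$. Thus
  $\alpha(P)$, and then also $\beta(P)$, lies in the centerless group
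  $\iota(P) \cong P/Z(P)$. By Lemma~\ref{lemma:alpha} we get
  $\iota(P) = \alpha(P) \times \beta(P)$. So there is $I$ such that
  $\iota(Q_{i}) \le \alpha(P)$ for $i \in I$, and
  $\iota(Q_{i}) \le \beta(P)$ for $i \notin I$.

  If $i \notin I$, then $\alpha(y)$ centralizes $\iota(Q_{i})$. Hence
  $x \mapsto [x, \alpha(y)]$ is a homomorphism from the perfect group
  $Q_{i}$ to $Z(G)$, and is trivial. In the same way $\beta(y)$ is the
  identity on $Q_{i}$ for $i \in I$.
\end{proof}

\subsection{Signed automorphisms}

Let now $G \ne 1$ be finite and perfect, with factors
$Q_{1}, \dots, Q_{m}$. We write $x \in G$ as $x_{1} \cdots x_{m}$,
with $x_{i} \in Q_{i}$. The $x_{i}$ are unique up to multiplication by
elements of the $Z(Q_{i})$ whose product is $1$.

Let $B_{m} = \Set{\pm 1} \wr S_{m}$ be the group of the permutations
of $\Set{\pm 1, \dots, \pm m}$ that commute with the map
$-1 : i \mapsto -i$. An \emph{orientation} is a subset containing
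exactly one element of each pair $\Set{i, -i}$. The group $B_{m}$ acts
faithfully on the orientations, and $S_{m}$ is the stabilizer of
$E_{0} = \Set{1, \dots, m}$.

For an orientation $E$, define a group operation on $G$ by
\begin{equation*}
  x \circ_{E} y
  =
  \prod_{i \in E_{0} \cap E} x_{i} y_{i}
  \prod_{i \in E_{0} \setminus E} y_{i} x_{i}.
\end{equation*}
The corresponding regular subgroup $N_{E}$ lies in
$\rho(G) \lambda(G) \le \Hol(G)$. As the $Q_{i}$ are non-abelian,
distinct orientations give distinct subgroups.

\begin{definition}
  A \emph{signed automorphism} of $G$ of \emph{type} $w \in B_{m}$ is
  a permutation $\theta$ of $G$ such that
  \begin{enumerate}
  \item for $1 \le i \le m$, it restricts to a map
    $Q_{i} \to Q_{\Size{i^{w}}}$ which is an isomorphism if
    $i^{w} > 0$, and an anti-isomorphism if $i^{w} < 0$;
  \item $(x_{1} \cdots x_{m})^{\theta}
    = x_{1}^{\theta} \cdots x_{m}^{\theta}$ for all $x_{i} \in Q_{i}$.
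  \end{enumerate}
  The types of the signed automorphisms form a subgroup $W(G)$ of
  $B_{m}$.
\end{definition}

We have $-1 \in W(G)$, this being the type of $\inv$.

\begin{remark}\label{rem:glue}
  In view of the ambiguity of the $x_{i}$, a family of maps
  $Q_{i} \to Q_{\Size{i^{w}}}$ as in~(1) extends to a signed
  automorphism if and only if their restrictions to the $Z(Q_{i})$
  extend to an automorphism of $Z(G)$. So $W(G)$ is determined by the
  subgroups $Z(Q_{i})$ of the abelian group $Z(G)$, together with the
  maps that isomorphisms between the factors induce on them.
\end{remark}

A signed automorphism of type $w$ is an isomorphism
$(G, \circ_{E}) \to (G, \circ_{E^{w}})$ for every $E$. Conversely,
the factors of $(G, \circ_{E})$ are the subsets $Q_{i}$, each with its
own operation or the opposite one, and
$x_{1} \circ_{E} \dots \circ_{E} x_{m} = x_{1} \cdots x_{m}$. An
isomorphism $(G, \circ_{E}) \to (G, \circ_{F})$ takes factors to
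factors, and is therefore a signed automorphism. By
Lemma~\ref{lemma:split} and~\eqref{eq:circ}, every element of
$\Jc(G)$ is one of the $N_{E}$. Thus Lemma~\ref{lemma:principle}
applies to the set of the $N_{E}$ and the group of signed
automorphisms, and it yields the following.

\begin{theorem}\label{thm:structure}
  Let $G \ne 1$ be a finite perfect group with $m$ factors. Set
  $W = W(G)$ and $W_{0} = W \cap S_{m}$, and let $W_{E}$ be the
  stabilizer in $W$ of the orientation $E$.
  \begin{enumerate}
  \item $\Jc(G) = \Set{N_{E} : W_{0} \le W_{E}}$.
  \item $\Ic(G) = \Set{N_{E} : W_{0} = W_{E}}$.
  \item $N_{E} \cong N_{F}$ if and only if $E$ and $F$ lie in the same
    $W$-orbit.
  \item $\Hc(G) = \Set{N_{E} : E = E_{0}^{w}
    \text{ for some } w \in N_{W}(W_{0})}$.
  \item $T(G) \cong N_{W}(W_{0}) / W_{0}$.
  \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:recover}
  Let $n$ be the number of orbits of $W_{0}$ on $E_{0}$. Then~(1)
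  gives $\Size{\Jc(G)} = 2^{n}$, which is~\cite[Theorem~7.8]{CDV}.
  Suppose each $Q_{i}$ has an automorphism that inverts $Z(Q_{i})$.
  By Remark~\ref{rem:glue} we then have
  $W = W_{0} \ltimes \Set{\pm 1}^{m}$, so $T(G)$ is the centralizer of
  $W_{0}$ in $\Set{\pm 1}^{m}$, an elementary abelian group of order
  $2^{n}$. This covers~\cite[Theorem~7.7]{CDV}, and the case of
  \cite{BF} mentioned in the Introduction.
\end{remark}

\section{Perfect groups with prescribed multiple holomorph}
\label{sec:realization}

\subsection{Orbits on a module}

We first present a group with a central involution as the symmetry
group of a colored, centrally symmetric set of vectors. An analogous
result for convex polytopes is due to A.~Chirvasitu, F.~Ladisch and
P.~Sober\'on~\cite{CLS}. An orientation of a set of vectors is again a
subset containing exactly one element of each pair $\Set{y, -y}$.

\begin{lemma}\label{lemma:rigid}
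  Let $\Gamma$ be a finite group, $\zeta \in \Gamma$ a central
  involution, and $\Gamma_{0} \norm \Gamma$ a subgroup not containing
  $\zeta$. Let $\ell$ be an odd prime,
  $R = \F_{\ell}\Gamma / (1 + \zeta)$, and
  $Y = Y_{0} \oplus R \oplus R$, where $Y_{0}$ is a finite
  $\Gamma$-module on which $\zeta$ acts as $-1$. Let $\Delta$ be the
  set of the elements of $Y$ with trivial stabilizer in $\Gamma$.
  \begin{enumerate}
  \item $\Delta$ generates $Y$.
  \item An automorphism of the abelian group $Y$ that leaves each
    $\Gamma$-orbit in $\Delta$ invariant is induced by an element of
    $\Gamma$.
  \item $\Delta$ has an orientation whose stabilizer in $\Gamma$ is
    $\Gamma_{0}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $Y = Y_{1} \oplus Y_{2}$, with $Y_{1} = Y_{0} \oplus R$ and
  $Y_{2} = R$, and let $r_{1}, r_{2}$ be the images of $1$ in the two
  copies of $R$. Then $\Delta$ contains the orbits of $r_{2}$ and of
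  all elements of $Y_{0} + r_{1}$. So $\Delta \cap Y_{i}$ generates
  $Y_{i}$, which proves~(1).

  It follows that an automorphism $g$ as in~(2) preserves $Y_{1}$ and
  $Y_{2}$. Multiplying by an element of $\Gamma$, we may assume that
  $g$ fixes $r_{1} + r_{2}$, hence $r_{1}$ and $r_{2}$. For
  $y \in Y_{1}$, the element $y^{g} + r_{2}$ lies in the orbit of
  $y + r_{2} \in \Delta$. As $r_{2}$ has trivial stabilizer,
  $y^{g} = y$. By the same argument $g$ is trivial on $Y_{2}$.

  For~(3), choose a union $\Theta \supseteq \Gamma_{0}$ of cosets of
  $\Gamma_{0}$ such that $\Gamma$ is the disjoint union of $\Theta$
  and $\Theta \zeta$, and let
  $\Theta' = (\Theta \setminus \Gamma_{0}) \cup \Gamma_{0} \zeta$.
  There are at least two orbits in $\Delta$. Identify each of them
  with $\Gamma$, and take $\Theta'$ in one of them and $\Theta$ in the
  others. The stabilizer of this orientation contains $\Gamma_{0}$,
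  and it preserves $\Theta \setminus \Theta' = \Gamma_{0}$.
\end{proof}

\subsection{Semisimple groups}
\label{sub:semisimple}

Let $L$ be the universal covering group of $\PSU(6, 2)$. Its center is
$K \times \Span{c}$, where $K$ is a four-group and $c$ has order $3$,
and its outer automorphism group, which is isomorphic to $S_{3}$, acts
faithfully on $K$. (See~\cite[Chapter~6]{GLS}. This is one of the
exceptional groups singled out in~\cite{BF}.) Hence two automorphisms
of $L$ that agree on $K$ also agree on $c$.

Let $y_{1}, \dots, y_{k}$ be non-zero vectors, not necessarily
distinct, that span an $\F_{3}$-space $Y$, and set $y_{-j} = -y_{j}$.
Let $P = P(y_{1}, \dots, y_{k})$ be the quotient of $L^{k}$ by the
kernel of
\begin{equation*}
  Z(L)^{k} \to K \times Y,
  \qquad
  (h_{j} c^{a_{j}})_{j} \mapsto
  \Big(\prod_{j} h_{j}, \ \sum_{j} a_{j} y_{j}\Big),
\end{equation*}
where $h_{j} \in K$. The factors of $P$ are $k$ copies $L_{j}$ of $L$,
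and $Z(P) = K \times Y$. The next lemma puts in general form the
mechanism of~\cite[Propositions~7.9 and~7.10]{CDV}.

\begin{lemma}\label{lemma:code}
  An element $w \in B_{k}$ lies in $W(P)$ if and only if there is
  $g \in \GL(Y)$ such that $y_{j}^{g} = y_{j^{w}}$ for all $j$.
\end{lemma}

\begin{proof}
  Given $g$, map $L_{j}$ to $L_{\Size{j^{w}}}$ by the identity of $L$
  if $j^{w} > 0$, and by $\inv$ if $j^{w} < 0$. On the centers these
  maps agree with the automorphism $1 \times g$ of $K \times Y$, so
  Remark~\ref{rem:glue} applies.

  Conversely, let $\theta$ have type $w$. Its restriction to $L_{j}$
  is $\phi_{j}$ or $\phi_{j} \inv$, according to the sign of $j^{w}$,
  for some $\phi_{j} \in \Aut(L)$. All the $\phi_{j}$ agree with
  $\theta$ on $K$, so there is a sign $\epsilon$ such that
  $c^{\phi_{j}} = c^{\epsilon}$ for all $j$. Then
  $y_{j}^{\theta} = \epsilon y_{j^{w}}$, and we take
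  $g = \epsilon \, \theta|_{Y}$.
\end{proof}

\begin{lemma}\label{lemma:free}
  Suppose no two of $y_{1}, \dots, y_{k}$ are opposite. Let
  $\Gamma \le \GL(Y)$ be the stabilizer of the multiset
  $\Set{\pm y_{1}, \dots, \pm y_{k}}$, and suppose that only the
  identity of $\Gamma$ preserves the set $\Set{y_{1}, \dots, y_{k}}$.
  Then $T(P) \cong \Gamma$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:code}, $w \mapsto g$ is an epimorphism
  $W(P) \to \Gamma$. We have $w \in S_{k}$ if and only if $g$
  preserves $\Set{y_{1}, \dots, y_{k}}$, that is, $g = 1$. So $W_{0}$
  is the kernel, and Theorem~\ref{thm:structure} gives
  $T(P) \cong W(P)/W_{0} \cong \Gamma$.
\end{proof}

\begin{proof}[Construction of Example~\ref{ex:D8}]
  Let $u, v$ be a basis of $\F_{3}^{2}$, and take
  \begin{equation*}
    G = P(u, \ v, \ u + v, \ u + v, \ u - v, \ u - v).
  \end{equation*}
  Here $\Gamma$ is the stabilizer of $\Set{\pm u, \pm v}$, which is
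  dihedral of order $8$. The only non-trivial element of $\Gamma$ that
  preserves $\Set{u, v}$ takes $u - v$ to its opposite, so
  Lemma~\ref{lemma:free} applies.
\end{proof}

\begin{theorem}\label{thm:perfect}
  For a finite group $T$, the following are equivalent.
  \begin{enumerate}
  \item $T \cong T(G)$ for some finite perfect group $G \ne 1$.
  \item $T \cong T(G)$ for some finite semisimple group $G \ne 1$.
  \item $T$ has a central involution.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Clearly~(2) implies~(1), and~(1) implies~(3) by
  Theorem~\ref{thm:inv}. Assume~(3), and apply Lemma~\ref{lemma:rigid}
  with $\Gamma = T$, $\Gamma_{0} = 1$, $\ell = 3$ and $Y_{0} = 0$. Let
  $E$ be an orientation of $\Delta$ with trivial stabilizer, and let
  $\mu$ be a function from $\Delta$ to the positive integers whose
  non-empty fibers are the $T$-orbits. List each $y \in E$ exactly
  $\mu(y)$ times, to get $y_{1}, \dots, y_{k}$. The multiset
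  $\Set{\pm y_{j}}$ is $\Delta$ with multiplicities $\mu$, so its
  stabilizer is $T$. Lemma~\ref{lemma:free} now gives~(2).
\end{proof}

\subsection{Groups of signed permutations}

We show that Theorem~\ref{thm:structure} cannot be sharpened, for any
value of $m$.

\begin{theorem}\label{thm:allW}
  Every subgroup $\Gamma$ of $B_{m}$ that contains $-1$ equals $W(G)$
  for some finite perfect group $G$ with $m$ factors.
\end{theorem}

\begin{proof}
  Let $Y_{0} = \F_{3}^{m}$, with basis $e_{1}, \dots, e_{m}$. Set
  $e_{-i} = -e_{i}$, and let $\Gamma$ act by $e_{i}^{w} = e_{i^{w}}$.
  Apply Lemma~\ref{lemma:rigid} with $\zeta = -1$, $\Gamma_{0} = 1$
  and $\ell = 3$. Let $\mu$ be a function from $\Delta$ to the
  positive \emph{even} integers whose non-empty fibers are the
  $\Gamma$-orbits. Let $\Phi_{i}$ be the multiset consisting of
  $\Delta$ with multiplicities $\mu$, and of one further copy of
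  $e_{i}$. Note that $\Phi_{-i} = -\Phi_{i}$.

  List five times each member of each of
  $\Phi_{1}, \dots, \Phi_{m}$, and let $P$ be the group associated
  with this list. Let $P_{i}$ be the product of the factors of $P$
  that come from $\Phi_{i}$, so that $Z(P_{i}) = K \times Y$. Let
  $G = A_{5}^{m} \ltimes P$, where the $i$-th copy of the alternating
  group $A_{5}$ permutes naturally each quintuple of factors of
  $P_{i}$, and centralizes the other factors. Then $G$ is the central
  product of the perfect groups $Q_{i} = A_{5} \ltimes P_{i}$, and
  $Z(Q_{i}) = K \times Y$.

  The socle of $Q_{i}/Z(Q_{i})$ is $P_{i}/Z(Q_{i})$, and the quotient
  by the socle is simple. In a non-trivial direct decomposition of
  $Q_{i}/Z(Q_{i})$, one of the two terms would therefore equal its own
  socle, and $Q_{i}/Z(Q_{i})$ would have a simple normal subgroup. It
  has none, so the $Q_{i}$ are the factors of $G$.

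  A signed automorphism of $G$ of type $w$ maps $P_{i}$ onto
  $P_{\Size{i^{w}}}$. It thus restricts to a signed automorphism of
  $P$, which has the sign of $i^{w}$ on all the factors of $P_{i}$. By
  Lemma~\ref{lemma:code} there is $g \in \GL(Y)$ with
  $\Phi_{i}^{g} = \Phi_{i^{w}}$ for all $i$. Since $e_{i}$ is the only
  vector of odd multiplicity in $\Phi_{i}$, we have
  $e_{i}^{g} = e_{i^{w}}$, and $g$ preserves $\Delta$ and $\mu$. By
  Lemma~\ref{lemma:rigid} we get $g \in \Gamma$, and so
  $w \in \Gamma$.

  Conversely, let $w \in \Gamma$, and write $i^{w} = \epsilon k$ with
  $\epsilon = \pm 1$ and $k > 0$. The linear map $\epsilon w$ takes
  $\Phi_{i}$ to $\Phi_{k}$. Matching the quintuples accordingly, we
  get an isomorphism $Q_{i} \to Q_{k}$ that induces
  $1 \times \epsilon w$ on $K \times Y$. Compose it with $\inv$ if
  $\epsilon = -1$. The resulting maps all induce $1 \times w$ on
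  $Z(G)$, so $w \in W(G)$ by Remark~\ref{rem:glue}.
\end{proof}

\section{Non-nilpotent groups}
\label{sec:general}

We now show that Theorem~\ref{thm:inv} gives the only restrictions on
$T(G)$, for $G$ centerless and for $G$ non-nilpotent.

\begin{theorem}\label{thm:general}
  Let $T$ be a finite group.
  \begin{enumerate}
  \item $T \cong T(G)$ for some finite centerless group $G \ne 1$ if
    and only if $T$ has a central involution.
  \item Let $z \in T$. There are a finite non-nilpotent group $G$ and
    an isomorphism $T(G) \to T$ taking the class of $\inv$ to $z$ if
    and only if $z$ is an involution, $[T, z]$ is abelian, and
    $z \notin [T, z]$.
  \end{enumerate}
\end{theorem}

The proof combines signed permutations with the twisting of a group
operation by a bilinear map, a device introduced for $p$-groups of
class two in~\cite{Car}. The role of $L$ is taken by the following
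groups.

\begin{proposition}\label{prop:blocks}
  Let $n \ge 3$, let $p \equiv 1 \pmod{n}$ be a prime, $r$ a divisor
  of $n$, and $H \le \Z/n\Z$. There is a finite group
  $X = H \ltimes Q$, with projection $\deg : X \to H$, such that
  \begin{enumerate}
  \item $Q$ is perfect, and $Q/Z(Q)$ has a unique minimal normal
    subgroup, which is a $p$-group;
  \item $Z(X) = Z(Q) = C_{X}(Q)$ is a cyclic group $\Span{c}$ of order
    $r$;
  \item if $\phi \in \Aut(Q)$ normalizes the group of automorphisms
    induced by $X$ on $Q$, then $\phi$ extends to an automorphism of
    $X$ that fixes $c$ and preserves $\deg$.
  \end{enumerate}
\end{proposition}

The proof is postponed to Section~\ref{sec:blocks}.

\subsection{A general construction}

For $\Gamma$-modules $V$ and $Z$, let $\Bil(V, Z)$ be the group of
bilinear maps $V \times V \to Z$, with the action
$b^{\gamma}(u^{\gamma}, v^{\gamma}) = b(u, v)^{\gamma}$. Bilinear maps
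are $2$-cocycles. We write $b \sim b'$ if $b' - b = \partial q$ for
some map $q : V \to Z$, where
$\partial q (u, v) = q(u + v) - q(u) - q(v)$.

\begin{proposition}\label{prop:construction}
  Let $\Gamma, \zeta, \Gamma_{0}$ be as in Lemma~\ref{lemma:rigid},
  and let $V_{0}, Z$ be finite $\Gamma$-modules on which $\zeta$ acts
  as $-1$. Let $f \in \Bil(V_{0}, Z)$ be symmetric, with
  $f^{\gamma} \sim f$ for all $\gamma \in \Gamma_{0}$, and let $\Bc$
  be the group of fixed points of $\Gamma_{0}$ in $\Bil(V_{0}, Z)$.
  Then there is a finite non-solvable group $G$ such that
  $Z(G) \cong Z$ and
  \begin{equation*}
    T(G) \cong
    \Set{ (\gamma \Gamma_{0}, d) \in (\Gamma/\Gamma_{0}) \ltimes \Bc :
      f^{\gamma} \sim f + d },
  \end{equation*}
  the class of $\inv$ corresponding to $(\zeta \Gamma_{0}, 0)$.
\end{proposition}

\begin{proof}
  \emph{The groups.} Take an odd prime $\ell$ not dividing
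  $\Size{V_{0}} \Size{Z}$, and set $n = \ell \Size{V_{0}} \Size{Z}$.
  Write $U^{\vee} = \Hom(U, \Z/n\Z)$ for the dual of a module $U$.
  With $R$ as in Lemma~\ref{lemma:rigid}, let
  $V = V_{0} \oplus (R \oplus R)^{\vee}$. By the choice of $\ell$ we
  may identify $\Bil(V, Z)$ with $\Bil(V_{0}, Z)$, and this respects
  $\sim$. Lemma~\ref{lemma:rigid} applies to $Y = V^{\vee} \oplus Z$.
  We write $j \in \Delta$ as $j = (\chi_{j}, c_{j})$; the $\chi_{j}$
  generate $V^{\vee}$, and the $c_{j}$ generate $Z$.

  By Dirichlet's theorem there are primes $p_{j} \equiv 1 \pmod{n}$
  such that $p_{j} = p_{k}$ if and only if $j, k \in \Delta$ lie in
  the same $\Gamma$-orbit. Let $X_{j} = \chi_{j}(V) \ltimes Q_{j}$ be
  the group of Proposition~\ref{prop:blocks} for the prime $p_{j}$,
  with $r$ the order of $c_{j}$. It depends only on the orbit of $j$,
  which contains $-j$.

  Consider the families $x = (x_{j})_{j \in \Delta}$, with
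  $x_{j} \in X_{j}$ and $x_{-j} = x_{j}^{-1}$, for which there is a
  (necessarily unique) $\bar{x} \in V$ such that
  \begin{equation*}
    \deg x_{j} = \chi_{j}(\bar{x}) \qquad \text{for all $j \in \Delta$}.
  \end{equation*}
  For each orientation $E$ of $\Delta$, these families form a subgroup
  of $\prod_{j \in E} X_{j}$. Those with $x_{j} = c^{a_{j}}$ for all
  $j$ and $\sum_{j \in E} a_{j} c_{j} = 0$ form a central subgroup.
  Neither this subgroup nor its cosets depend on $E$. So we obtain
  group operations $\circ_{E}$ on one and the same set $\Omega$ of
  cosets.

  In $(\Omega, \circ_{E})$, the subgroup $P = \Set{x : \bar{x} = 0}$
  is perfect, with factors $Q_{j}$ for $j \in E$. We identify its
  center with $Z$, in such a way that $c \in Q_{j}$ becomes $c_{j}$.
  This identification, and multiplication by elements of $Z$, do not
  depend on $E$. For $b \in \Bil(V, Z)$, let $G_{E, b}$ be the set
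  $\Omega$ with the group operation
  \begin{equation*}
    (x, y) \mapsto (x \circ_{E} y) \, b(\bar{x}, \bar{y}).
  \end{equation*}
  The derived subgroup of $G_{E, b}$ is $P$, with quotient $V$, and
  $x$ acts by conjugation on $Q_{j}$ as $x_{j}$ does, for $j \in E$.
  Hence $Z$ is both the centralizer of $P$ and the center of
  $G_{E, b}$. Distinct pairs $(E, b)$ give distinct operations.

  Choose an orientation $E_{0}$ with stabilizer $\Gamma_{0}$, and set
  $G = G_{E_{0}, f}$. Let $\Cc$ be the set of the regular subgroups of
  $S(G)$ that correspond to the $G_{E, b}$.

  \emph{The isomorphisms.} Let $\Sigma$ be generated by the following
  permutations of $\Omega$.
  \begin{enumerate}[(i)]
  \item The elements $\gamma \in \Gamma$, acting by
    $(x^{\gamma})_{j^{\gamma}} = x_{j}$. This induces the given
    actions on $V$ and $Z$, and $\gamma$ is an isomorphism
    $G_{E, b} \to G_{E^{\gamma}, b^{\gamma}}$.
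  \item The maps $\kappa_{q} : x \mapsto x \, q(\bar{x})$, for
    $q : V \to Z$ with $\partial q$ bilinear. Here $\kappa_{q}$ is an
    isomorphism $G_{E, b} \to G_{E, b + \partial q}$.
  \item The maps $(x_{j}) \mapsto (x_{j}^{\phi_{j}})$, where
    $\phi_{j} = \phi_{-j} \in \Aut(X_{j})$ fixes $c$ and preserves
    $\deg$. These are automorphisms of every $G_{E, b}$, and they
    commute with the $\kappa_{q}$.
  \end{enumerate}

  An isomorphism $\theta : G_{E, b} \to G_{E, b'}$ which is the
  identity on $P$ is of kind~(ii). Indeed $x$ and $x^{\theta}$ act in
  the same way on $P$, so $x^{\theta} = x \, q(x)$ with $q(x) \in Z$.
  The map $q$ is constant on the cosets of $P$, and
  $\partial q = b' - b$.

  Let now $\theta : G_{E, b} \to G_{E', b'}$ be any isomorphism. It
  induces automorphisms of $V$ and $Z$, and thus an automorphism $g$
  of $Y$. For $j \in E$ it maps $Q_{j}$ onto some $Q_{k}$ with
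  $k \in E'$. By Proposition~\ref{prop:blocks}(1) we have
  $p_{j} = p_{k}$, so $j$ and $k$ lie in the same orbit, and
  $X_{j} = X_{k}$. The restriction of $\theta$ is then an automorphism
  $\phi_{j}$ of $Q_{j}$, which carries the action of $x_{j}$ to that
  of $(x^{\theta})_{k}$. Modulo $\Span{c}$, the element $x_{j}$ ranges
  over all of $X_{j}$. Hence $\phi_{j}$ extends as in
  Proposition~\ref{prop:blocks}(3), and
  $(x^{\theta})_{k} \equiv x_{j}^{\phi_{j}}$ modulo $\Span{c}$. It
  follows that
  \begin{equation*}
    c_{j}^{\theta} = c_{k},
    \qquad
    \chi_{k}(\bar{x}^{\theta}) = \chi_{j}(\bar{x}),
  \end{equation*}
  that is, $j^{g} = k$. By Lemma~\ref{lemma:rigid}, $g$ is induced by
  some $\gamma \in \Gamma$, and $E' = E^{\gamma}$. Let $\phi$ be the
  map of kind~(iii) given by the $\phi_{j}$. Then
  $\phi^{-1} \theta \gamma^{-1}$ is the identity on $P$, so it is of
  kind~(ii). Therefore $\theta \in \Sigma$.

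  \emph{The regular subgroups.} For $y \in G$, let $\alpha_{E}(y)$ be
  the map of kind~(iii) which is conjugation by $y_{j}$ for
  $j \in E_{0} \setminus E$, and the identity for
  $j \in E_{0} \cap E$. Then $\alpha_{E} : G \to \Aut(G)$ is a
  homomorphism, and right multiplication by $y$ in $G_{E, b}$ is
  \begin{equation}\label{eq:translation}
    \big(\alpha_{E}(y) \, \kappa_{q_{y}}\big)^{-1} \rho(y),
    \qquad
    \text{where } q_{y}(v) = (f - b)(v, \bar{y}).
  \end{equation}
  As $q_{y}$ is linear, $\kappa_{q_{y}} \in \Aut(G)$. So the elements
  of $\Cc$ lie in $\Hol(G)$.

  Let $N \in \Jc(G)$. By Lemma~\ref{lemma:split} there is $E$ such
  that $\alpha_{N}(y)$ agrees with $\alpha_{E}(y)$ on $P$ for all $y$.
  Thus $\alpha_{N}(y) = \alpha_{E}(y) \kappa_{q_{y}}$ for some
  $q_{y} \in \Hom(V, Z)$. Since $\alpha_{N}$ and $\alpha_{E}$ are
  homomorphisms, so is $y \mapsto q_{y}$, which therefore factors
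  through $V$. By~\eqref{eq:translation} we have $N \in \Cc$.

  \emph{The group $T(G)$.} We may now apply
  Lemma~\ref{lemma:principle}. Let $\Gamma \ltimes \Bil(V, Z)$ act
  faithfully on $\Cc$ by
  \begin{equation*}
    (\gamma, d) : (E, f + b) \mapsto (E^{\gamma}, f + b^{\gamma} + d).
  \end{equation*}
  By (i)--(iii), the group induced by $\Sigma$ is
  $W = \Set{(\gamma, d) : f^{\gamma} \sim f + d}$. The stabilizer of
  $(E_{0}, f)$ is $W_{0} = \Set{(\gamma, 0) : \gamma \in \Gamma_{0}}$,
  and $(\gamma, d)$ normalizes $W_{0}$ if and only if $d \in \Bc$.
  This gives $T(G)$. As $f$ is symmetric, $\inv$ is an isomorphism
  $G_{E_{0}, f} \to G_{-E_{0}, f}$. It induces $-1$ on $V$ and $Z$, so
  its image in $W$ is $(\zeta, 0)$.
\end{proof}

\subsection{The choice of the modules}

We need to write $T$ as a group of affine transformations, in which
$z$ is the reflection in the origin.

\begin{lemma}\label{lemma:affine}
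  Let $T$ be a finite group, and $z \in T$ an involution such that
  $D = [T, z]$ is abelian and $z \notin D$. There are a finite
  $T/D$-module $M$, on which $z$ acts as $-1$, and a map
  $\psi : T \to M$, such that
  \begin{equation*}
    \psi(s t) = \psi(s)^{t} + \psi(t) \quad \text{for $s, t \in T$},
    \qquad
    \psi(z) = 0,
  \end{equation*}
  and $\psi$ restricts to an isomorphism from $D$ onto $2 M$.
\end{lemma}

\begin{proof}
  Write $D$ additively, and set $\delta(s) = [z, s]$. These elements
  generate $D$ and are inverted by $z$. Hence for $s, t \in T$ and
  $d \in D$ we have
  \begin{equation*}
    \delta(s t) = \delta(s)^{t} + \delta(t),
    \qquad
    \delta(z s) = \delta(s),
    \qquad
    \delta(s d) = \delta(s) + 2 d.
  \end{equation*}
  Let $M$ be the abelian group generated by $D$ and by symbols
  $\psi(s)$, for $s \in T$, subject to
  \begin{equation*}
    \psi(1) = 0, \quad
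    \psi(z s) = \psi(s), \quad
    \psi(s d) = \psi(s) + d, \quad
    2 \psi(s) = \delta(s).
  \end{equation*}
  Let $1 = t_{0}, t_{1}, \dots, t_{k}$ be a transversal for the normal
  subgroup $\Span{z} D$. As $z \notin D$, each element of $T$ is
  uniquely of the form $t_{i} d$ or $z t_{i} d$. So $M$ is obtained
  from $D$ by adjoining $\psi(t_{1}), \dots, \psi(t_{k})$, subject
  only to $2 \psi(t_{i}) = \delta(t_{i})$. Therefore $M$ is finite, it
  contains $D$, we have $\psi(d) = d$, and $2 M = D$.

  For $t \in T$, the assignments $d \mapsto d^{t}$ and
  $\psi(s) \mapsto \psi(s t) - \psi(t)$ respect the relations. They
  define an action of $T$ on $M$, in which $D$ acts trivially.
  Finally $s z = z s \, [s, z]$, so that
  $\psi(s)^{z} = \psi(s) - \delta(s) = -\psi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  The conditions are necessary by Theorem~\ref{thm:inv}. If $T$ has a
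  central involution, Proposition~\ref{prop:construction} with
  $\Gamma = T$, $\Gamma_{0} = 1$ and $V_{0} = Z = 0$ yields a
  centerless group $G$ with $T(G) \cong T$. This proves~(1).

  Let $z$ be as in~(2), and take $D, M, \psi$ as in
  Lemma~\ref{lemma:affine}. Set $e = 4 \Size{M}$, and let
  \begin{equation*}
    V_{0} = \Span{u_{0}} \oplus \Span{u_{1}} \oplus \dots \oplus \Span{u_{4}},
    \qquad
    Z = (\Sym^{2} V_{0} \otimes M) \oplus \Span{\omega},
  \end{equation*}
  where $u_{0}$ and $\omega$ have order $2$, and
  $u_{1}, \dots, u_{4}$ have order $e$. Thus $Z$ is the direct sum of
  $\Span{\omega}$ and of the $u_{i} u_{k} \otimes M$ for $i \le k$.
  Here $u_{1} u_{2} \otimes M \cong M$ and
  $u_{0}^{2} \otimes M \cong M / 2M$, and $Z$ is annihilated by $e/2$.

  Let $\Gamma_{0}$ be the stabilizer of $u_{0}$ in $\Aut(V_{0})$. It
  acts on $Z$ through $\Sym^{2} V_{0}$, fixing $\omega$. Let $T/D$ act
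  trivially on $V_{0}$, through $M$ on $\Sym^{2} V_{0} \otimes M$, and
  by
  \begin{equation*}
    \omega^{t} = \omega + u_{0}^{2} \otimes \psi(t).
  \end{equation*}
  This is a well-defined action by Lemma~\ref{lemma:affine}, and it
  commutes with that of $\Gamma_{0}$. Set
  $\Gamma = \Gamma_{0} \times T/D$. The central involution
  $\zeta = (-1, z D)$ lies outside $\Gamma_{0}$, and acts as $-1$ on
  $V_{0}$ and $Z$. Define symmetric bilinear maps
  \begin{equation*}
    f(x, y) = x_{0} y_{0} \, \omega,
    \qquad
    b_{m}(x, y) = x y \otimes m \quad (m \in M),
  \end{equation*}
  where $x_{0}$ is the coefficient of $u_{0}$ in $x$.

  We claim that $m \mapsto b_{m}$ is an isomorphism of $T/D$-modules
  $M \to \Bc$. Only surjectivity needs a proof. Let
  $a, a' \in \Gamma_{0}$ be the commuting transvections
  $u_{3} \mapsto u_{3} + u_{1}$ and $u_{4} \mapsto u_{4} + u_{2}$. For
  $b \in \Bc$ we have
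  \begin{equation*}
    b(u_{1}, u_{2}) = b(u_{3}, u_{4})^{(a - 1)(a' - 1)}.
  \end{equation*}
  The operator $(a - 1)(a' - 1)$ annihilates every summand of $Z$
  other than $u_{3} u_{4} \otimes M$, which it maps to
  $u_{1} u_{2} \otimes M$. So for some $m$ the map $b - b_{m}$
  vanishes on $(u_{1}, u_{2})$, and thus on the whole
  $\Gamma_{0}$-orbit of this pair. For distinct $i, k \ge 1$, the
  orbit contains $(u_{i} + u_{k}, u_{k})$ and the four pairs in
  $(u_{i} + \Span{u_{0}}) \times (u_{k} + \Span{u_{0}})$. Hence
  $b = b_{m}$.

  Next, a symmetric $b \in \Bil(V_{0}, Z)$ is a coboundary if and only
  if $b(u_{0}, u_{0}) \in 2 Z$. Indeed, the extension of $Z$ by
  $V_{0}$ defined by $b$ is abelian, so it splits if and only if each
  $u_{i}$ has a preimage of the same order. For $i \ge 1$ the $e$-th
  multiple of $(u_{i}, 0)$ is $\binom{e}{2} b(u_{i}, u_{i}) = 0$,
  while the double of $(u_{0}, h)$ is $2 h + b(u_{0}, u_{0})$, for
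  $h \in Z$.

  For $\gamma = (a, t D) \in \Gamma$, the value of
  $f^{\gamma} - f - b_{m}$ at $(u_{0}, u_{0})$ is
  $u_{0}^{2} \otimes (\psi(t) - m)$. Therefore
  \begin{equation*}
    f^{\gamma} \sim f + b_{m}
    \quad \Longleftrightarrow \quad
    m \in \psi(t) + 2 M.
  \end{equation*}
  In particular $f^{\gamma} \sim f$ for $\gamma \in \Gamma_{0}$.
  Proposition~\ref{prop:construction} yields a finite non-solvable
  group $G$ with
  \begin{equation*}
    T(G) \cong \Set{ (t D, m) \in (T/D) \ltimes M : m \in \psi(t) + 2 M }.
  \end{equation*}
  By Lemma~\ref{lemma:affine}, $t \mapsto (t D, \psi(t))$ is an
  isomorphism of $T$ onto this group. It takes $z$ to $(z D, 0)$,
  which is the class of $\inv$.
\end{proof}

\begin{remark}\label{rem:open}
  Theorems~\ref{thm:inv} and~\ref{thm:general} decide whether a finite
  group $T$ with an involution $z$ comes from some finite group $G$,
  except when $[T, z]$ is abelian and contains $z$. In that case
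  $G/Z(G)$ would have to be an elementary abelian $2$-group. We leave
  this case open; for instance, we do not know whether
  $T(G) \cong A_{4}$ is possible.
\end{remark}

\section{Proof of Proposition~\ref{prop:blocks}}
\label{sec:blocks}

The idea of excluding the inverse transpose automorphism by means of a
module that is not self-dual comes from the construction of D.~Holt
presented in~\cite[Section~8]{CDV}.

The center of $\SL(n, p)$ is cyclic of order $n$. Let $\Lambda$ be the
central quotient of $\SL(n, p)$ whose center $\Span{c}$ has order $r$.
As $p$ is prime, every automorphism of $\PSL(n, p)$ is induced by
conjugation with an element of $\GL(n, p)$, possibly followed by the
inverse transpose~\cite[Theorem~3.2]{Wilson}. The same is then true of
$\Lambda$, as an automorphism of a perfect group is determined by its
action on the central quotient.

Let $U$ be the $n$-th symmetric power of the natural module of
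$\GL(n, p)$. The center of $\SL(n, p)$ acts trivially on it. Since
$n < p$, this is the simple module for the algebraic group $\SL_{n}$
with restricted highest weight $n \varpi_{1}$~\cite[II.2.16]{Jantzen}.
Its twist by the inverse transpose has highest weight
$n \varpi_{n-1}$, which is different because $n \ge 3$. By a theorem
of R.~Steinberg~\cite{Steinberg}, the simple modules with restricted
highest weights remain simple and pairwise non-isomorphic on
$\SL(n, p)$. So $U$ is a simple, non-trivial $\Lambda$-module, which
is isomorphic to its twist by an automorphism of $\Lambda$ only if the
latter is induced by $\GL(n, p)$.

Let $H$ act on $U$ by scalars, through an embedding of $\Z/n\Z$ in
$\F_{p}^{\times}$, and set
\begin{equation*}
  Q = \Lambda \ltimes U,
  \qquad
  X = (H \times \Lambda) \ltimes U.
\end{equation*}
The group $H \times \PSL(n, p)$ acts faithfully on $U$, so
$C_{X}(U) = \Span{c} U$. As $U$ is simple and non-trivial, parts~(1)
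and~(2) follow, the minimal normal subgroup being $U$.

Let $\phi$ be as in~(3). It leaves $U = O_{p}(Q)$ invariant, so $U$ is
isomorphic to its twist by the automorphism that $\phi$ induces on
$\Lambda = Q/U$. This automorphism therefore comes from $\GL(n, p)$.
Hence $c^{\phi} \in c U \cap \Span{c}$, that is, $c^{\phi} = c$.

Let $h$ generate $H$. By assumption, some $h' \in X$ acts on $Q$ as
$\phi^{-1} h \phi$. Then $h$ and $h'$ act on $U$ as the same scalar,
so $h' \in h \Span{c} U$, and we may take $h' \in h U$. Now
$(h')^{\Size{H}} \in U \cap C_{X}(Q) = 1$. Therefore $h \mapsto h'$
extends $\phi$ to an automorphism of $X$, and this preserves $\deg$.
\qed

\end{document}
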